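\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[top=1.4in, bottom=1.1in, left=1.3in, right=1.3in]{geometry}

\title{On the saturation number of cliques in sparse random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\begin{abstract} \noindent
Let $K_s^k$ be the complete $k$-uniform hypergraph on $s>k$ vertices. Its saturation number in a hypergraph $G$ is the smallest number of hyperedges in a maximal $K_s^k$-free subgraph of $G$. If $G$ is a binomial random hypergraph of constant density $p$, this number is known to have order $n^{k-1}\log n$, whatever the value of $s$. We determine its order of magnitude for all $k$ and $s$ in the sparse case, from the density at which the problem becomes non-trivial up to $p=(\log n)^{-C}$. For graphs and $p=n^{-\alpha}$ with $0<\alpha<2/(s+1)$, the answer is $\Theta(n^{1+\alpha(s-1)/2}(\log n)^{1/(s-2)})$. Up to a constant factor, and apart from polylogarithmic densities, this solves a problem of Kor\'andi and Sudakov.
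\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Results}
Let $F$ and $G$ be $k$-uniform hypergraphs. A spanning subgraph $H$ of $G$ is \emph{$F$-saturated} in $G$ if $H$ is $F$-free, but adding any further hyperedge of $G$ to $H$ creates a copy of $F$. The \emph{saturation number} $\sat(G,F)$ is the minimum number of hyperedges in such a subgraph. We study this parameter when $F$ is the clique $K_s^k$ and $G$ is the random hypergraph $H_{n,p}$, in which every $k$-subset of $[n]$ forms a hyperedge independently with probability $p$. For $k=2$ we use the customary notation $K_s$ and $G_{n,p}$.

When the host is complete, the saturation number of a clique was determined by Erd\H{o}s, Hajnal and Moon~\cite{EHM} for graphs and by Bollob\'as~\cite{Bol} for hypergraphs. It has order $n^{k-1}$ (see~\cite{survey} for a survey of the area). Random hosts were introduced by Kor\'andi and Sudakov~\cite{KS}, who proved that for constant $0<p<1$ and $s\geq 3$, a.a.s.
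$$\sat(G_{n,p},K_s)=(1+o(1))\,n\log_{1/(1-p)}n.$$
(We write a.a.s.~for a statement whose probability is $1-o(1)$ as $n\to\infty$.) Remarkably, the main term does not depend on $s$. Diskin, Hoshen, Kor\'andi, Sudakov and Zhukovskii~\cite{DHKSZ} obtained the corresponding asymptotics for hypergraph cliques, where the order of magnitude is $n^{k-1}\log n$. Other forbidden graphs were considered in~\cite{DHZ}, again for constant $p$.

Kor\'andi and Sudakov~\cite{KS} raised the problem of what happens when $p$ tends to zero. The triangle is a much simpler case, and we claim no novelty for it. For $s\geq 4$ and polynomially small $p$, to our knowledge not even the power of $n$ in $\sat(G_{n,p},K_s)$ had been determined. We find the order of magnitude for every clique and every uniformity. The answer is governed by the \emph{$k$-density} of $K_s^k$, which is
$$m:=\frac{\binom{s}{k}-1}{s-k}.$$

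\begin{theorem}\label{thm:main}
For all integers $s>k\geq 2$ there is a constant $C$ such that for every $\eps>0$ there are $c,c'>0$ for which the following holds. Suppose that $np^m\geq \eps$ and $p\leq (\log n)^{-C}$. Then a.a.s.
\begin{equation}\label{eq:main}
c\tau n^{k-1}\leq \sat(H_{n,p},K_s^k)\leq c'\tau n^{k-1}, \quad\text{where}\quad \tau:=p^{1-m}\big(\log(3+np^m)\big)^{\frac{1}{s-k}}.
\end{equation}
Moreover, a.a.s.~in every $K_s^k$-saturated subgraph of $H_{n,p}$, every set of $k-1$ vertices lies in at least $c\tau$ hyperedges.
\end{theorem}

The lower bound on $p$ excludes only a trivial case. Indeed, if $np^m\to 0$ and $n^kp\to\infty$, then by Markov's inequality a.a.s.~almost all hyperedges of $H_{n,p}$ lie in no copy of $K_s^k$, and these belong to every saturated subgraph. For graphs we have $m=(s+1)/2$, which gives the following.

\begin{cor}\label{cor:graphs}
Fix $s\geq 3$ and $0<\alpha<2/(s+1)$, and let $p:=n^{-\alpha}$. Then a.a.s.
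$$\sat(G_{n,p},K_s)=\Theta\big(n^{1+\alpha(s-1)/2}(\log n)^{1/(s-2)}\big).$$
\end{cor}

So in contrast to the dense case, both the power of $n$ and the power of the logarithm depend on the clique.

\subsection{An open question}
Theorem~\ref{thm:main} does not cover the range $(\log n)^{-C}<p=o(1)$, and it does not give the leading constant. For graphs, a Poisson heuristic suggests that the construction in Section~\ref{sec:upper} can be tuned to give the constant $s-2$. We expect this to be optimal.

\begin{conj}\label{conj:constant}
For $s$, $\alpha$ and $p$ as in Corollary~\ref{cor:graphs}, a.a.s.
$$\sat(G_{n,p},K_s)=(s-2+o(1))\,np^{-(s-1)/2}\big(\log (np^{(s+1)/2})\big)^{1/(s-2)}.$$
\end{conj}

Our lower bound uses only that the missing hyperedges complete cliques. A proof of Conjecture~\ref{conj:constant} would presumably also have to use that a saturated subgraph is $K_s$-free.

\subsection{Sketch of the argument}
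Our starting point is the way in which K\"uhn, Osthus and Taylor~\cite{KOT}, following Osthus and Taraz~\cite{OT}, bound the outcome of the random greedy $F$-free process. They fix a sparse $F$-free random subgraph and consider all pairs $(U,T)$, where $U$ is a $(k-1)$-set and $T$ is a candidate for its final neighbourhood. For large $T$, they find a partial copy of $F$ which would be completed by joining $U$ to $T$. The failure probability is small enough for a union bound over $(U,T)$. So all degrees stay small, no matter how the subgraph is extended.

We apply this idea in both directions. For the upper bound we are free to choose the sparse subgraph. As in~\cite{KS}, we join a small set of vertices to the rest. The argument of~\cite{KOT} then shows that every maximal extension has few hyperedges (Section~\ref{sec:upper}).

For the lower bound we show that no \emph{small} set $T$ can be the neighbourhood of $U$ in a saturated subgraph. If it were, then every other neighbour of $U$ in $H_{n,p}$ would extend one of the cliques inside $T$. For a typical $T$ there are too few cliques for this. The difficulty is that $T$ is arbitrary, and some sets contain far more cliques than expected. For instance, $T$ may contain a vertex which is joined to all the others. We show that such surplus cliques are always of little use. All but a typical number of the cliques in $T$ meet a small set of vertices (Section~\ref{sec:count}), and a new vertex has a constant probability of extending none of the cliques which meet this set (Section~\ref{sec:cover}). The latter statement is the main new step.

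\section{Tools}\label{sec:tools}
Let $\Omega$ be a finite set, and let $\Omega_p$ contain each of its elements independently with probability $p$. Let $(\alpha_i)_{i\in I}$ be a finite family of subsets of $\Omega$, and let $X$ count those $i\in I$ with $\alpha_i\subseteq\Omega_p$. Put
$$\mu:=\ex[X] \qquad\text{and}\qquad \Delta:=\sum_{(i,j):\,\alpha_i\cap\alpha_j\neq\emptyset}p^{|\alpha_i\cup\alpha_j|},$$
where the sum includes the pairs with $i=j$. In addition to the Chernoff bounds, we use the following forms of the inequalities of Janson and of Harris (see~\cite[Chapter~2]{JLR}).

\begin{theorem}\label{thm:janson}
If all the $\alpha_i$ are non-empty, then $\pr[X=0]\leq e^{-\mu^2/(2\Delta)}$.
\end{theorem}

\begin{theorem}\label{thm:harris}
If all the $\alpha_i$ are non-empty and $p\leq 1/2$, then $\pr[X=0]\geq\prod_{i\in I}(1-p^{|\alpha_i|})\geq e^{-2\mu}$.
\end{theorem}

We bound upper tails by counting sequences. This device goes back to~\cite{ET,JOR}, and it is also how clusters are counted in~\cite{KOT}.

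\begin{lemma}\label{lem:seq}
Let $\cZ\subseteq I^q$. Suppose that every initial segment $(i_1,\dots,i_j)$ of a member of $\cZ$ with $0\leq j<q$ satisfies
$$\sum_{i\in I}p^{|\alpha_i\setminus(\alpha_{i_1}\cup\dots\cup\alpha_{i_j})|}\leq M.$$
Then the expected number of $(i_1,\dots,i_q)\in\cZ$ with $\alpha_{i_1}\cup\dots\cup\alpha_{i_q}\subseteq\Omega_p$ is at most $M^q$.
\end{lemma}

\begin{proof}
The expectation is $\sum_{\cZ}\prod_{j=1}^q p^{|\alpha_{i_j}\setminus(\alpha_{i_1}\cup\dots\cup\alpha_{i_{j-1}})|}$. Sum over $i_q$, then over $i_{q-1}$, and so on.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Basic parameters}
Write $G:=H_{n,p}$. Logarithms are natural, and $n$ is always sufficiently large. Set
$$r:=s-k,\qquad \xi:=np^m,\qquad L:=\log(3+\xi).$$
Thus $\tau=p^{1-m}L^{1/r}$ and $np=\xi p^{1-m}$. Also $1\leq L\leq 2\log n$.

For a $(k-1)$-set $U$, let $N_G(U)$ be the set of vertices $x$ for which $U\cup\{x\}$ is a hyperedge of $G$. For a vertex $x$, let $\Gamma(x)$ be the set of all $(k-1)$-sets which form a hyperedge of $G$ together with $x$.

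Now fix a $(k-1)$-set $U$ and let $Q\subseteq[n]\setminus U$. The \emph{required hyperedges} of $Q$ are the $k$-subsets of $U\cup Q$ with at least two vertices in $Q$. We call $Q$ a \emph{$U$-clique} if all of these lie in $G$. The \emph{shadow} $\partial Q$ consists of all $(k-1)$-subsets of $U\cup Q$ other than $U$. (When $k=2$, a $U$-clique is just a clique, and $\partial Q$ can be identified with $Q$.) For $x\notin U\cup Q$, the set $Q\cup\{x\}$ is a $U$-clique if and only if $Q$ is a $U$-clique and $\partial Q\subseteq\Gamma(x)$. So if $|Q|=j$, then $\partial Q$ has $b_j$ elements and $Q$ has $h_j$ required hyperedges, where
$$b_j:=\binom{j+k-1}{k-1}-1\qquad\text{and}\qquad h_j:=b_1+\dots+b_{j-1}.$$
Exactly $r+1$ hyperedges of $K_s^k$ contain a given $(k-1)$-set. Hence $h_{r+1}=\binom{s}{k}-r-1=r(m-1)$, and so
\begin{equation}\label{eq:tau}
\tau^rp^{h_{r+1}}=L.
\end{equation}
The quotient $h_j/(j-1)$ is the average of $b_1,\dots,b_{j-1}$. Since $b_1\geq1$ and $b_{i+1}\geq b_i+1$, we have $m\geq 2$, and for $2\leq j\leq r$
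\begin{equation}\label{eq:balanced}
\frac{h_j}{j-1}\leq\frac{h_r}{r-1}=\frac{h_{r+1}}{r}-\frac1r\Big(b_r-\frac{h_r}{r-1}\Big)\leq m-\frac32.
\end{equation}

Define
$$b:=b_r,\qquad\gamma_1:=3br,\qquad\gamma_2:=2+r(2+\gamma_1),\qquad C:=2r(\gamma_2+2)+2.$$
Note that $\tau\geq p^{1-m}\geq 1/p\geq(\log n)^4$. Let $c_1:=3\cdot2^{r+2}$, and choose $0<c_2\leq 1/48$ so that
\begin{equation}\label{eq:c2}
\frac{x}{c_2\log(3+x)}\geq10^5(3+x)^{1/2}\qquad\text{for all }x\geq\eps.
\end{equation}
Put
$$t_1:=\lceil c_1\tau\rceil\qquad\text{and}\qquad t_2:=\lfloor c_2\tau\rfloor.$$
By~\eqref{eq:balanced}, for $t\in\{t_1,t_2\}$ and $2\leq j\leq r$ we have
\begin{equation}\label{eq:slack}
t^{j-1}p^{h_j}\geq(tp^{m-3/2})^{j-1}\geq c_2p^{-1/2}/2.
\end{equation}

\subsection{A sparse subgraph which rules out large neighbourhoods}\label{sec:upper}

\begin{lemma}\label{lem:upper}
A.a.s.~$\sat(G,K_s^k)\leq 7rt_1n^{k-1}$.
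\end{lemma}

\begin{proof}
Write $t:=t_1$ and $a:=\lceil 2t/p\rceil\leq 3t/p$. If $ra>n$, then a.a.s.~$e(G)\leq n^kp\leq 3rtn^{k-1}$ and we are done. Otherwise, fix disjoint sets $A_1,\dots,A_r\subseteq[n]$ of size $a$. Let $A$ be their union and let $B:=[n]\setminus A$. By the Chernoff bounds, a.a.s.~at most $6rtn^{k-1}$ hyperedges of $G$ meet $A$, and
\begin{equation}\label{eq:degA}
|N_G(U)\cap A_i|\geq t\quad\text{for every $(k-1)$-set $U\subseteq B$ and every $i\leq r$.}
\end{equation}

Let $H_0$ consist of those hyperedges of $G$ which meet $A$ and have at most one vertex in each $A_i$. A copy of $K_s^k$ in $H_0$ would have at most one vertex in each $A_i$. So it would have at least $k$ vertices in $B$, and these do not form a hyperedge of $H_0$. Thus $H_0$ is $K_s^k$-free.

Fix a $(k-1)$-set $U\subseteq B$ and a $t$-set $T\subseteq B\setminus U$. Call $(U,T)$ \emph{bad} if $T\subseteq N_G(U)$, the inequalities in~\eqref{eq:degA} hold for $U$, and there is no $U$-clique of size $r+1$ with one vertex in each of $N_G(U)\cap A_1,\dots,N_G(U)\cap A_r$ and $T$. Expose the hyperedges containing $U$, and suppose that the first two conditions hold. Choose $t$-sets $T_i\subseteq N_G(U)\cap A_i$. We apply Theorem~\ref{thm:janson} to the sets of required hyperedges of the $t^{r+1}$ transversals of $T_1,\dots,T_r,T$. None of these hyperedges has been exposed.

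Two transversals with exactly $j$ common vertices have $h_j$ required hyperedges in common, and $h_0=h_1=0$. By~\eqref{eq:tau} and~\eqref{eq:slack}, we have $t^{j-1}p^{h_j}\geq c_1L$ for all $2\leq j\leq r+1$. Therefore
$$\frac{\Delta}{\mu^2}\leq\sum_{j=2}^{r+1}\binom{r+1}{j}\frac{1}{t^jp^{h_j}}\leq\frac{2^{r+1}}{c_1tL}=\frac{1}{6tL},$$
and so $(U,T)$ is bad with probability at most $p^te^{-3tL}$. As $enp/t\leq e\xi\leq e^{2L}$, the expected number of bad pairs is at most
$$n^{k-1}\binom{n}{t}p^te^{-3tL}\leq n^{k-1}e^{-tL}=o(1).$$

Suppose that~\eqref{eq:degA} holds and that there is no bad pair. Let $H$ be any maximal $K_s^k$-free subgraph of $G$ which contains $H_0$. If some $(k-1)$-set $U\subseteq B$ had a set $T\subseteq B$ of $t$ neighbours in $H$, then we would obtain a $U$-clique $Q\cup\{v\}$ with $v\in T$, where $Q$ has one vertex in each $N_G(U)\cap A_i$. All $k$-subsets of $U\cup Q\cup\{v\}$ which meet $Q$ lie in $H_0$, and the remaining one is $U\cup\{v\}\in H$. This would give a copy of $K_s^k$ in $H$. So at most $tn^{k-1}$ hyperedges of $H$ lie inside $B$, and the lemma follows.
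\end{proof}

\subsection{Covering the cliques which meet a small set}\label{sec:cover}

Fix a $(k-1)$-set $U$, and let $\cF$ be a family of non-empty subsets of $[n]\setminus U$. A \emph{cover} of $\cF$ is a collection $\cS$ of non-empty sets of $(k-1)$-sets such that for each $Q\in\cF$ there is some $S\in\cS$ with $S\subseteq\partial Q$. Its \emph{weight} is $\sum_{S\in\cS}p^{|S|}$. Let $w(\cF)$ be the minimum weight of a cover of $\cF$. (Covers of this kind are familiar from the theory of expectation thresholds, see~\cite{Tal}.)

Clearly $w$ is monotone and subadditive. If all members of $\cF$ have size $r$, then the shadows themselves form a cover, so
\begin{equation}\label{eq:trivial}
w(\cF)\leq|\cF|p^{b_r}.
\end{equation}

For disjoint sets $X_1,\dots,X_r\subseteq[n]\setminus U$, let $\cK_U(X_1,\dots,X_r)$ be the family of all $U$-cliques of size $r$ with one vertex in each $X_i$. Let
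$$\mu(X_1,\dots,X_r):=p^{h_{r+1}}|X_1|\cdots|X_r|.$$
This is the expectation of the right hand side of~\eqref{eq:trivial} for this family. The next lemma gives a bound on $w$ which is weaker, but holds for all choices of the sets simultaneously.

\begin{lemma}\label{lem:box}
A.a.s.~the following holds for every $(k-1)$-set $U$ and all disjoint sets $X_1,\dots,X_r\subseteq[n]\setminus U$. If $\mu:=\mu(X_1,\dots,X_r)\leq1$, then
$$w(\cK_U(X_1,\dots,X_r))\leq(\log n)^{\gamma_1}\mu^{1/r}.$$
\end{lemma}

\begin{proof}
We first describe a procedure which builds up cliques one vertex at a time. Its input consists of $U$, an integer $\kappa\in[n]$, and disjoint non-empty sets $X_1,\dots,X_r\subseteq[n]\setminus U$ with $|X_1|\leq\dots\leq|X_r|$. Put
$$\ell:=\lceil(\log n)^3\rceil,\qquad\lambda:=e\kappa(\ell b+1)^b,\qquad M_j:=\lambda^{j-1}p^{h_j}|X_1|\cdots|X_j|.$$
For each $j\leq r$ the procedure produces a family $\cF_j$ of at most $M_j$ $U$-cliques of size $j$, each with one vertex in each of $X_1,\dots,X_j$. This family is determined by $G_j:=G[U\cup X_1\cup\dots\cup X_j]$.

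Let $\cF_1$ consist of the singletons in $X_1$. Suppose that $j<r$ and that $\cF_j$ has been defined. Call a non-empty set $S$ of $(k-1)$-sets \emph{popular at step $j$} if $S\subseteq\partial Q$ for more than $\kappa p^{|S|}M_j$ members $Q$ of $\cF_j$. Every shadow has at most $2^b$ subsets, so
\begin{equation}\label{eq:popular}
\sum_{S\text{ popular at step }j}p^{|S|}\leq\frac{2^b|\cF_j|}{\kappa M_j}\leq\frac{2^b}{\kappa}.
\end{equation}
Let $\cF_j'$ consist of those members of $\cF_j$ whose shadow contains no set which is popular at step~$j$. For $x\in X_{j+1}$, let $Y_x$ be the number of $Q\in\cF_j'$ with $\partial Q\subseteq\Gamma(x)$. Let $X_{j+1}'$ be the set of those $x\in X_{j+1}$ for which $Y_x>\lambda M_jp^{b_j}$. Finally, let
$$\cF_{j+1}:=\{Q\cup\{x\}:\ Q\in\cF_j',\ x\in X_{j+1}\setminus X_{j+1}',\ \partial Q\subseteq\Gamma(x)\}.$$
Then $|\cF_{j+1}|\leq\lambda M_jp^{b_j}|X_{j+1}|=M_{j+1}$, as required.

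We claim that a.a.s., for every input and every $1\leq j<r$,
\begin{equation}\label{eq:exceptional}
|X_{j+1}'|\leq|X_{j+1}|/\log n.
\end{equation}
To see this, fix the input and condition on $G_j$. The variables $Y_x$ with $x\in X_{j+1}$ are now independent. Let $R$ be any set of at most $\ell b$ $(k-1)$-sets. There are at most $(\ell b+1)^b$ possibilities for $S=\partial Q\cap R$, and each of them arises from at most $\kappa p^{|S|}M_j$ members $Q$ of $\cF_j'$. (This is also true for $S=\emptyset$.) Hence
$$\sum_{Q\in\cF_j'}p^{|\partial Q\setminus R|}\leq(\ell b+1)^b\kappa M_jp^{b_j}=\lambda M_jp^{b_j}/e.$$
Lemma~\ref{lem:seq}, applied to all sequences of $\ell$ members of $\cF_j'$, gives $\ex[Y_x^\ell]\leq(\lambda M_jp^{b_j}/e)^\ell$. By Markov's inequality, $x\in X_{j+1}'$ with probability at most $e^{-\ell}$. Writing $z:=|X_{j+1}|$, it follows that~\eqref{eq:exceptional} fails with probability at most $2^ze^{-z(\log n)^2}$.

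The set $X_{j+1}'$ depends only on $G$ and on $U,\kappa,X_1,\dots,X_{j+1}$. Since $X_{j+1}$ is the largest of the sets $X_1,\dots,X_{j+1}$, for given $j$ and $z$ there are at most $n^k(n+1)^{rz}$ choices for these data. Summing over $j$ and $z\geq1$ proves the claim.

Now assume that~\eqref{eq:exceptional} always holds. We deduce the lemma by induction on $|X_1|\cdots|X_r|$. If some $X_i$ is empty, then there is nothing to prove. Otherwise, order the sets by size and run the procedure with $\kappa:=\lceil\mu^{-1/r}\rceil$. Note that $\kappa\leq2\mu^{-1/r}$, and that $\kappa\leq n$ because $\mu^{-1/r}\leq p^{1-m}\leq np/\eps$.

Consider a clique $\{x_1,\dots,x_r\}\in\cK_U(X_1,\dots,X_r)\setminus\cF_r$, where $x_i\in X_i$. Take the smallest $j$ with $\{x_1,\dots,x_{j+1}\}\notin\cF_{j+1}$. Then either the shadow of the clique contains a set which is popular at step $j$, or $x_{j+1}\in X_{j+1}'$. Since $M_rp^{b_r}=\lambda^{r-1}\mu$, it follows from~\eqref{eq:trivial} and~\eqref{eq:popular} that
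$$w(\cK_U(X_1,\dots,X_r))\leq\lambda^{r-1}\mu+\frac{r2^b}{\kappa}+\sum_{j=1}^{r-1}w(\cK_U(X_1,\dots,X_{j+1}',\dots,X_r)).$$
The first two terms add up to $O((\log n)^{3b(r-1)}\mu^{1/r})$. By~\eqref{eq:exceptional} and the induction hypothesis, the last sum is at most $r(\log n)^{\gamma_1}(\mu/\log n)^{1/r}$. Each of these two contributions is at most $(\log n)^{\gamma_1}\mu^{1/r}/2$, which completes the induction.
\end{proof}

For $T\subseteq[n]\setminus U$, let $\cK_U(T)$ denote the family of all $U$-cliques of size $r$ inside $T$.

\begin{cor}\label{cor:small}
A.a.s.~the following holds for every $(k-1)$-set $U$, every $t_2$-set $T\subseteq[n]\setminus U$ and every $X\subseteq T$ with $|X|\leq t_2/(\log n)^{\gamma_2}$. The family of all members of $\cK_U(T)$ which meet $X$ has a cover of weight at most $1$.
\end{cor}

\begin{proof}
There is a collection of at most $(\log n)^2$ partitions $(P_1,\dots,P_r)$ of $T$ such that for any distinct $x_1,\dots,x_r\in T$, one of the partitions has $x_i\in P_i$ for all $i$. Indeed, a uniformly random assignment of $T$ to $r$ parts works for a given tuple with probability $r^{-r}$, and there are at most $n^r$ tuples.

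Every member of $\cK_U(T)$ which meets $X$ lies in $\cK_U(P_1\cap X,P_2,\dots,P_r)$ for one of these partitions. By~\eqref{eq:tau},
$$\mu(P_1\cap X,P_2,\dots,P_r)\leq L/(\log n)^{\gamma_2}\leq(\log n)^{2-\gamma_2}.$$
So Lemma~\ref{lem:box} yields a cover of weight at most $(\log n)^{2+\gamma_1+(2-\gamma_2)/r}=1$.
\end{proof}

\subsection{Counting the remaining cliques}\label{sec:count}

The powers of $\log n$ lost in Lemma~\ref{lem:box} are too large for us to apply it to all of $\cK_U(T)$. Instead, we show that the number of cliques has the expected order once a few vertices are removed. This is in the spirit of the deletion method for upper tails (see~\cite{JR}).

\begin{lemma}\label{lem:count}
A.a.s., for every $(k-1)$-set $U$ and every $t_2$-set $T\subseteq[n]\setminus U$, there is a set $X\subseteq T$ with $|X|\leq t_2/(\log n)^{\gamma_2}$ and $|\cK_U(T\setminus X)|\leq6t_2^rp^{h_r}$.
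\end{lemma}

\begin{proof}
Write $t:=t_2$, and fix $U$ and $T$. Put
$$q:=\lceil t(\log n)^2\rceil\qquad\text{and}\qquad D:=\lceil2r(\log n)^{\gamma_2+2}\rceil.$$
Call a sequence of $r$-subsets of $T$ \emph{admissible} if every vertex lies in at most $D$ of its terms. Repeated terms are allowed. Let $Z$ be the number of admissible sequences of length $q$ in which every term is a $U$-clique.

Suppose that there is no set $X$ as in the lemma. Given an admissible sequence of length less than $q$, at most $rq/D\leq t/(\log n)^{\gamma_2}$ vertices lie in $D$ of its terms. So more than $6t^rp^{h_r}$ members of $\cK_U(T)$ avoid these vertices, and each of them can be appended to the sequence. Hence $Z\geq(6t^rp^{h_r})^q$.

We bound $\ex[Z]$ using Lemma~\ref{lem:seq}. Fix an admissible sequence $Q_1,\dots,Q_j$, and let $E$ be the set of hyperedges required by its terms. Let $J$ be the graph on $T$ in which two vertices are adjacent if they lie in a common $Q_i$. Then $J$ has maximum degree at most $rD$.

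Consider an $r$-set $Q\subseteq T$ for which the components of $J[Q]$ have sizes $a_1,\dots,a_g$. If a required hyperedge $f$ of $Q$ belongs to $E$, then $f\setminus U$ lies inside one of these components. So at most $h_{a_1}+\dots+h_{a_g}$ required hyperedges of $Q$ belong to $E$. The number of sets $Q$ with these component sizes is at most $t^g(r^2D)^{r-g}$: choose one vertex of each component, and then choose each further vertex as a neighbour of an earlier one.

The sets with $g=r$ contribute at most $t^rp^{h_r}$ to the sum in Lemma~\ref{lem:seq}. There are fewer than $2^r$ other choices for $(a_1,\dots,a_g)$. By~\eqref{eq:slack}, each of them contributes at most
$$t^rp^{h_r}(r^2D)^r\prod_{i=1}^g\frac{1}{t^{a_i-1}p^{h_{a_i}}}\leq t^rp^{h_r}(r^2D)^r\,\frac{2p^{1/2}}{c_2}=o(t^rp^{h_r}),$$
where the last step uses $p\leq(\log n)^{-C}$ and the definition of $C$. Therefore $\ex[Z]\leq(2t^rp^{h_r})^q$.

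By Markov's inequality, the statement fails for $U$ and $T$ with probability at most $3^{-q}$. The lemma follows since $n^{k-1+t}3^{-q}=o(1)$.
\end{proof}

\subsection{Combining the bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in~\eqref{eq:main} is given by Lemma~\ref{lem:upper}. For the lower bound, write $t:=t_2$ and $y:=np/t$. By~\eqref{eq:c2},
\begin{equation}\label{eq:y}
y\geq\frac{\xi}{c_2L}\geq10^5e^{L/2}.
\end{equation}
In particular $np\geq10^5t$, so by the Chernoff bound a.a.s.~$|N_G(U)|\geq t$ for every $(k-1)$-set $U$.

Corollary~\ref{cor:small} and Lemma~\ref{lem:count}, together with~\eqref{eq:tau} and~\eqref{eq:trivial}, show that a.a.s.~every $(k-1)$-set $U$ and every $t$-set $T\subseteq[n]\setminus U$ satisfy
\begin{equation}\label{eq:weight}
w(\cK_U(T))\leq1+6t^rp^{h_{r+1}}\leq1+6c_2^rL\leq1+L/8.
\end{equation}

Given $U$ and $T$, call a vertex $v\notin U\cup T$ \emph{free} if $v\in N_G(U)$ and there is no $Q\in\cK_U(T)$ with $\partial Q\subseteq\Gamma(v)$. Call $(U,T)$ \emph{dangerous} if $T\subseteq N_G(U)$, the bound~\eqref{eq:weight} holds, and there is no free vertex.

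The first two of these conditions are determined by $G[U\cup T]$. Condition on this hypergraph and suppose that they hold. Take a cover of $\cK_U(T)$ of minimum weight. Its members are subsets of shadows, so they consist of $(k-1)$-subsets of $U\cup T$ other than $U$. A vertex $v\in N_G(U)\setminus T$ is free whenever $\Gamma(v)$ contains no member of this cover. By Theorem~\ref{thm:harris} and~\eqref{eq:y}, each $v\notin U\cup T$ is therefore free with probability at least
$$pe^{-2-L/4}\geq pe^{-2}y^{-1/2}.$$
These events are independent for different $v$, and there are at least $n/2$ such vertices. So the conditional probability that there is no free vertex is at most
$$\exp\big(-npe^{-2}y^{-1/2}/2\big)\leq e^{-t\sqrt{y}/15}.$$
As $y\geq10^5$, we have $\sqrt{y}/15\geq2+\log y$. Thus the expected number of dangerous pairs is at most
$$n^{k-1}\binom{n}{t}p^te^{-t\sqrt{y}/15}\leq n^{k-1}\big(ey\,e^{-\sqrt{y}/15}\big)^t\leq n^{k-1}e^{-t}=o(1).$$
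So a.a.s.~there is a free vertex for every $(k-1)$-set $U$ and every $t$-set $T\subseteq N_G(U)$.

Suppose that $G$ has all these properties, and let $H$ be $K_s^k$-saturated in $G$. Assume that some $(k-1)$-set $U$ lies in at most $t$ hyperedges of $H$. Choose a $t$-set $T$ with $N_H(U)\subseteq T\subseteq N_G(U)$, and let $v$ be a free vertex for $U$ and $T$. Then $U\cup\{v\}$ is a hyperedge of $G$ but not of $H$. Adding it to $H$ creates a copy of $K_s^k$, on the vertex set $U\cup\{v\}\cup Q$, say. But then $Q\subseteq N_H(U)\subseteq T$, the set $Q$ is a $U$-clique of size $r$, and $\partial Q\subseteq\Gamma(v)$. This contradicts the choice of $v$.

Hence every $(k-1)$-set lies in at least $t+1\geq c_2\tau$ hyperedges of $H$, and so
$$e(H)\geq\frac{c_2\tau}{k}\binom{n}{k-1}.$$
Taking $c:=c_2/(2\cdot k!)$ gives both the lower bound in~\eqref{eq:main} and the final assertion of the theorem.
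\end{proof}

\end{document}
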